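\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\NT}{\operatorname{NT}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calA{\mathcal{A}}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{On large irreducible spaces of nilpotent matrices over a skew field}
\author{Claude}
\date{Autonomous unpublished manuscript}

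\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a noncommutative skew field of finite dimension $q$ over a central subfield $\K_0$, and let $z$ be the dimension of its center over $\K_0$. For $n\geq 3$, we prove that a $\K_0$-linear space of nilpotent $n\times n$ matrices over $\K$ is triangularizable as soon as its dimension exceeds $q\binom n2-2q+z$, and that this threshold is optimal. We also prove that the greatest dimension of an irreducible space of this kind is $q\binom{n-2}{2}+q+z$ when $n=3$ or $n\geq 90$, and that it lies within $2q-z$ of this value for the remaining sizes.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a \emph{noncommutative} skew field with center $\F$, and $\K_0$ is a subfield of $\F$ for which $q:=[\K:\K_0]$ is finite. We put $z:=[\F:\K_0]$. By Wedderburn's theorem, $\K_0$ is infinite. The matrices of $\Mat_n(\K)$ act on the right $\K$-vector space $\K^n$, and the strictly upper-triangular ones form the space $\NT_n(\K)$.

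A \emph{nilpotent space} is a $\K_0$-linear subspace of $\Mat_n(\K)$ made of nilpotent matrices. It is \emph{triangularizable} if it is similar to a subspace of $\NT_n(\K)$, and \emph{irreducible} if its only invariant $\K$-subspaces are $\{0\}$ and $\K^n$. Given spaces $\calU$ and $\calU'$ of square matrices, $\calU\vee\calU'$ is the space of all block upper-triangular matrices whose two diagonal blocks lie in $\calU$ and $\calU'$, respectively.

Our starting point is the skew field version \cite{dSPskew} of a theorem of Gerstenhaber \cite{Ger} and Serezhkin \cite{Ser}.

\begin{theo}[de Seguins Pazzis]\label{old}
A nilpotent space $\calV\subset\Mat_n(\K)$ satisfies $\dim_{\K_0}\calV\leq q\binom n2$, and it is triangularizable if equality holds.
\end{theo}

This gives no structural information below the top dimension. Our main result tells how far down one must go before all invariant subspaces can disappear.

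\begin{theo}\label{main}
Let $n\geq 3$, and denote by $d_n$ the greatest dimension over $\K_0$ of an irreducible nilpotent space in $\Mat_n(\K)$. Then:
\begin{enumerate}[(a)]
\item $q\dbinom{n-2}{2}+q+z\leq d_n\leq q\dbinom{n-2}{2}+3q$.
\item If $n=3$ or $n\geq 90$, then $d_n=q\dbinom{n-2}{2}+q+z$.
\end{enumerate}
\end{theo}

From it we derive, for every $n\geq 3$, the optimal form of the second statement in Theorem \ref{old}.

\begin{cor}\label{threshold}
Let $n\geq 3$. The greatest dimension over $\K_0$ of a non-triangularizable nilpotent space in $\Mat_n(\K)$ is
$$q\binom n2-2q+z.$$
The spaces that reach it are those similar to $\NT_i(\K)\vee\calU\vee\NT_{n-3-i}(\K)$, where $0\leq i\leq n-3$ and $\calU\subset\Mat_3(\K)$ is an irreducible nilpotent space of dimension $q+z$.
\end{cor}

For real spaces of quaternionic matrices, for instance, Theorem \ref{old} gives triangularizability in dimension $2n(n-1)$. Corollary \ref{threshold} gives it down to $2n(n-1)-6$, and shows that it fails in dimension $2n(n-1)-7$. We have not determined the exact value of $d_n$ for $4\leq n\leq 89$, and the constant $90$ has not been optimized.

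Over fields, short proofs of Gerstenhaber's inequality are given in \cite{MMS,MOR}. Mathes, Omladi\v{c} and Radjavi \cite{MOR} also studied triangularizability and constructed irreducible examples. A classical irreducible pencil of $3\times 3$ matrices (see the introduction of \cite{dSPstruct}) shows that, over a field, triangularizability can fail one unit below the top dimension. In our notation this is a loss of $q$, so noncommutativity nearly doubles the gap. More recently, a reducibility criterion for nilpotent spaces over fields was found in \cite{dSPstruct}, and the largest spaces with trivial spectrum over a division algebra were classified in \cite{dSPunits}, under a cardinality assumption. We know of no earlier structure theorem for nilpotent spaces of less than maximal dimension over a noncommutative skew field.

Our method is to measure how much the resolvents $(1-B)^{-1}$, for $B\in\calV$, enlarge the subspaces of $\K^n$. It borrows from several sources. The invariant $\kappa$ below imitates Hamidoune's connectivity \cite{Ham}. Valuations are used to turn products of subspaces into sumsets, as in \cite{BSZ}. Evaluation at a general vector is used for Gerstenhaber-type problems in \cite{dSPprim,dSPunits}, and degeneration under a torus in \cite{DKK}.

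Section \ref{prelim} gathers preliminary facts, and Section \ref{keysection} contains the key lemma. The upper bound in point (a) of Theorem \ref{main} is obtained in Section \ref{ineqsection}, along with the case $n=3$. Section \ref{largesection} deals with $n\geq 90$, and Section \ref{conclusion} with Corollary \ref{threshold}.

We shall use twice the following form of an argument of Flanders \cite{Fla}.

\begin{lemme}\label{flanders}
Let $\Phi_s$ be a matrix over $k[s]$, where $k$ is a field, and assume that $\Phi_0$ has the same rank as $\Phi_s$ has over $k(s)$. For every vector $v$ over $k$, the first non-zero coefficient of $\Phi_sv$, if there is one, lies in the range of $\Phi_0$.
\end{lemme}

\begin{proof}
Choose vectors $v_i$ such that the $\Phi_0v_i$ form a basis of that range. Then $\Phi_sv=\sum_i g_i(s)\Phi_sv_i$ for some $g_i\in k(s)$. It remains to compare the terms of lowest order.
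\end{proof}

\section{Preliminary results}\label{prelim}

As $\K_0$ is infinite, the $\F$-span of a nilpotent space is nilpotent. It has the same invariant subspaces. It therefore suffices to prove Theorem \ref{main} when $\K_0=\F$. \emph{We assume this until Section \ref{conclusion}}, so that $z=1$ and $q\geq 4$.

We work with operators on a right $\K$-vector space $V$ of dimension $n$, with dual $V^\star$. Unless $\F$ is mentioned, subspaces of $V$ or $V^\star$ and their dimensions are taken over $\K$. Spaces of operators are always $\F$-linear. We write $b\otimes y$ for the operator $v\mapsto b\,y(v)$, and $J\otimes Y$ for the additive group generated by those operators with $b\in J$ and $y\in Y$. Everything is proved for all $\K$ at once, so we may transpose, which replaces $\K$ with its opposite.

\subsection{The lower bound}\label{example}

The following example extends the classical $3\times3$ pencil. Take a basis $(e_1,\dots,e_{n-2},g_1,g_2)$ of $V$. For $U\in\NT_{n-2}(\K)$, $\lambda\in\K$ and $\mu\in\F$, define $M=M(U,\lambda,\mu)$ by
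$$Me_1=g_1\lambda-g_2\mu,\qquad Me_i=Ue_i\ \ (i\geq 2),\qquad Mg_1=e_{n-2}\mu,\qquad Mg_2=e_{n-2}\lambda.$$
As $\mu$ is central, $M^2e_1=0$, and it follows that $M$ is nilpotent. These operators form a space of dimension $q\binom{n-2}{2}+q+1$.

If $n=3$, the operators $M(0,1,0)$ and $M(0,0,1)$ have no common kernel vector and their ranges span $V$. Hence there is no invariant line or plane. Let $n\geq4$, and let $W\neq\{0\}$ be invariant. If some vector of $W$ has a non-zero coordinate on $g_1$ or $g_2$, another one has a non-zero coordinate on $e_{n-2}$. If some vector of $W$ has a non-zero coordinate on an $e_i$ with $i\geq 2$, then $e_1\in W$. Thus $e_1\in W$ in any case, and then $W$ contains $g_1$, $g_2$, $e_{n-2}$ and every $e_i$. This proves the lower bound in Theorem \ref{main}.

\subsection{Resolvents}

Let $\calV\subset\End(V)$ be a nilpotent space. For nilpotent $B$, set $R_B:=(1-B)^{-1}=\sum_{k<n}B^k$.

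\begin{Def}
For a subspace $W$ of $V$, we set
$$P(W)=P_\calV(W):=\sum_{B\in\calV}R_BW=\sum_{B\in\calV,\;k\geq0}B^kW.$$
We denote by $\kappa=\kappa(\calV)$ the least value of $\dim P(W)-\dim W$ over the subspaces $W\neq\{0\}$ with $P(W)\neq V$, and we put $\kappa=\infty$ if there is none.
\end{Def}

Thus $\dim P(W)\geq\min(n,\dim W+\kappa)$ for every $W\neq\{0\}$, and $\calV$ is reducible exactly when $\kappa=0$. Equivalently, $\kappa$ is the least value of $n-\dim W-\dim Y$ over the non-zero subspaces $W\subset V$ and $Y\subset V^\star$ such that $YR_BW=0$ for all $B\in\calV$. In particular, transposing preserves $\kappa$.

We will often extend scalars from $\F$ to a field $\F(t)$ of rational functions in several variables. Then $\K\otimes_\F\F(t)$ is a skew field of dimension $q$ over its center $\F(t)$. Nilpotency persists because $\F$ is infinite. So does the value of $\kappa$: a pair $(W,Y)$ as above yields, by a general specialization of $t$, a pair over $\F$ with the same dimensions.

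\begin{lemme}\label{resolvent}
\begin{enumerate}[(a)]
\item For $B\in\calV$, the space $\calV R_B$ is nilpotent and has the same invariant subspaces as $\calV$. Moreover $R_{B+C}=R_BR_{CR_B}$ for all $C\in\calV$.
\item If $(b\otimes y)R_B$ is nilpotent for all $B\in\calV$, in particular if $b\otimes y\in\calV$, then $y$ vanishes on $P(b\K)$.
\item Assume that $\calV$ is irreducible. Then $\kappa\geq2$ and $n\neq2$. If $n=3$, then $\calV$ contains no operator of rank $1$.
\end{enumerate}
\end{lemme}

\begin{proof}
The inverse of $1-sCR_B$ is $(1-B)R_{B+sC}$. It is a polynomial in $s$, so $CR_B$ is nilpotent. A subspace that is invariant under $\calV R_B$ is invariant under $R_B=1+BR_B$, hence under $R_B^{-1}$ and under $\calV$. The converse is clear. This proves (a). In (b), nilpotency means that $y(R_Bb)=0$.

For (c), let $W\neq\{0\}$ satisfy $P(W)\neq V$. Some $B\in\calV$ stabilizes neither $W$ nor $P(W)$, and then $W\subsetneq\sum_kB^kW\subsetneq P(W)$. Hence $\kappa\geq2$. By (b), $\calV$ has no element of rank $1$ if $n\leq3$. For $n=2$ this would force $\calV=\{0\}$, which is reducible.
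\end{proof}

\subsection{Spaces of orthogonal pairs}

\begin{lemme}\label{pairs}
Let $G$ be a right $\K$-vector space of dimension $k$, and let $\calE$ be an $\F$-subspace of $G\times G^\star$ such that $\eta(\xi)=0$ for all $(\xi,\eta)\in\calE$.
\begin{enumerate}[(a)]
\item One has $\dim_\F\calE\leq qk$.
\item If the vectors $\xi$ span $G$ over $\K$ and some $\eta$ is non-zero, then $\dim_\F\calE\leq q(k-1)+1$.
\item If $k=3$ and both projections are injective on $\calE$, then $\dim_\F\calE\leq2q$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $E$ be the projection of $\calE$ in $G$. Polarizing gives $\eta(\xi')=-\eta'(\xi)$ for any two pairs of $\calE$. In particular $\eta$ vanishes on the $\K$-span of $E$ whenever $(0,\eta)\in\calE$. This yields (a). It also shows that, in (b) as in (c), $\calE$ is the graph of a map $\xi\in E\mapsto\eta_\xi$. If $\xi$ and $\xi\lambda$ both lie in $E$, then
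\begin{equation}\label{twist}
\forall\xi'\in E,\qquad\eta_{\xi\lambda}(\xi')=-\eta_{\xi'}(\xi)\lambda=\eta_\xi(\xi')\lambda.
\end{equation}

For (b), fix $\xi$ with $\eta_\xi\neq0$, and set $A:=\{\lambda\in\K:\xi\lambda\in E\}$ and $A':=\eta_\xi(E)\neq\{0\}$. Suppose that $\eta_{\xi\lambda}\notin\K\eta_\xi$ for some $\lambda\in A$. Then the $\F$-linear map $v\mapsto\eta_{\xi\lambda}(v)-\eta_\xi(v)\lambda$ sends $G$ onto $\K$ and vanishes on $E$, and we are done. Otherwise, write $\eta_{\xi\lambda}=c_\lambda\eta_\xi$ for $\lambda\in A$. By \eqref{twist}, $c_\lambda\mu=\mu\lambda$ for all $\mu\in A'$. For a non-zero $\mu_0\in A'$, it follows that $\mu_0^{-1}A'$ centralizes $A$. The double centralizer theorem gives $\dim_\F A\cdot\dim_\F A'\leq q$, whence $\dim_\F A+\dim_\F A'\leq q+1$. Using the chain $\xi\K\subset\Ker\eta_\xi\subset G$, we get
$$\dim_\F E\leq\dim_\F A+q(k-2)+\dim_\F A'\leq q(k-1)+1.$$

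For (c), suppose that $\dim_\F E>2q$, and pick $\lambda,\mu\in\K$ with $\lambda\mu\neq\mu\lambda$. The spaces $E_\lambda:=E\cap E\lambda^{-1}$ and $E_\mu:=E\cap E\mu^{-1}$ have dimension greater than $q$ over $\F$. For $\xi\in E_\lambda$ and $\xi'\in E_\mu$, computing $\eta_{\xi\lambda}(\xi'\mu)$ in two ways gives $\eta_\xi(\xi')\lambda\mu=\eta_\xi(\xi')\mu\lambda$, so $\eta_\xi(\xi')=0$. Thus $E_\lambda$ embeds in the annihilator of $E_\mu$. As $E_\mu$ spans at least a plane, this annihilator has dimension at most $q$ over $\F$, a contradiction.
\end{proof}

\section{The key lemma}\label{keysection}

Set $f(r):=2r-\binom r2$. Its values for $r=0,\dots,7$ are $0,2,3,3,2,0,-3,-7$, it keeps decreasing afterwards, and
$$f(r+r')=f(r)+f(r')-rr'.$$
For an irreducible nilpotent space $\calV$ on a space of dimension $n\geq3$, we put
$$\Gamma(\calV):=\dim_\F\calV+qf(n)=\dim_\F\calV-q\binom{n-2}2+3q.$$
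The upper bounds in Theorem \ref{main} read $\Gamma(\calV)\leq6q$ and $\Gamma(\calV)\leq4q+1$.

\begin{Def}
Let $\calV\subset\End(V)$ be an irreducible nilpotent space. A \emph{system} over $\calV$ is a triple $(X,W,\calS)$ in which:
\begin{itemize}
\item $X$ and $W$ are subspaces of $V$ with $X\cap W=\{0\}$ and $X+W\neq V$;
\item either $X=\{0\}$, or $\dim X=1$ and $\kappa(\calV)\geq4$;
\item $\calS$ is a space of operators $C:V\to W$ that vanish on $X$ and for which $CR_B$ is nilpotent for all $B\in\calV$.
\end{itemize}
We set $w:=\dim W$, $u:=\dim V/(W+X)$ and $\sigma:=\dim(P(W)+X)/(W+X)$. The \emph{excess} of the system is
$$\eps:=\dim_\F\calS-q\bigl(wu-f(w)\bigr)=\dim_\F\calS+q\bigl(f(w+u)-f(u)\bigr).$$
The system is \emph{inner} if $X=\{0\}$ and $P(W)\neq V$. We put $\sigma^*:=\sigma+1$ if it is inner, and $\sigma^*:=\sigma$ otherwise.
\end{Def}

We do not require that $\calS\subset\calV$; when this holds, the nilpotency condition follows from Lemma \ref{resolvent}. If $W\neq\{0\}$, then $\sigma\geq\min(u,\kappa-\dim X)$, and hence
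\begin{equation}\label{sigmastar}
\sigma^*\geq\min(u,3).
\end{equation}

Fix a system with $W\neq\{0\}$. We construct a smaller one, called its \emph{reduction}, in three steps.

\medskip\noindent\textbf{The top block.}
Take a basis $(A_1,\dots,A_N)$ of $\calV$, extend scalars to $\F(t)=\F(t_1,\dots,t_N)$, and set $B_0:=\sum_it_iA_i$ and $T:=R_{B_0}$. We keep the same notation for the extended spaces and for dimensions over the center. The restrictions to $W$ of the elements of $\calS T$ form a nilpotent space. Let $\Psi:W\to Q$ be a surjection whose kernel is a maximal proper invariant subspace for it. The induced space $\calN\subset\End(Q)$ is nilpotent and irreducible. With $\rho:=\dim Q$, either $\rho=1$ and $\calN=\{0\}$, or $\rho\geq3$. Choosing a basis of $Q$ and clearing denominators, we may view $\Psi$ as a matrix that is polynomial in $t$, the basis of $W$ being defined over the original skew field.

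\medskip\noindent\textbf{A curve through $B_0$.}
If the system is inner, Lemma \ref{resolvent} lets us pick $B_1\in\calV$ such that $B_1T$ stabilizes neither $W$ nor $T^{-1}P(W)$. Otherwise we take $B_1=0$. With a new variable $s$, set
$$B(s):=B_0+sB_1+\sum_{i=1}^Ns^{(n+1)^i}A_i=\sum_{i=1}^Nt_i(s)A_i\qquad\text{and}\qquad T_s:=R_{B(s)}.$$
Since $R_B$ has degree less than $n$ in $B$, the non-zero coefficients of $T_s$ are those of the polynomial $R_{B_0+s_0B_1+\sum s_iA_i}$ in $s_0,\dots,s_N$. Hence the images of $W$ under these coefficients span $P(W)$.

As $t_i(0)=t_i$, the substitution $t_i\mapsto t_i(s)$ embeds $\F(t)$ into $\F(t)(s)$. Let $\Psi_s$ be the image of $\Psi$ under it. For $C:V\to W$, put
$$\Phi_s(C):=\Psi_s\,C\,T_s|_W.$$
On $\calS$, the matrix of $\Phi_s$ is the image of that of $\Phi_0$ under a field embedding, so the two have the same rank. By Lemma \ref{flanders},
\begin{equation}\label{leading}
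\text{for $C\in\calS$, the first non-zero coefficient of $\Phi_s(C)$ lies in $\Phi_0(\calS)=\calN\Psi$.}
\end{equation}

\medskip\noindent\textbf{The reduced system.}
Set
$$W':=\{v\in W:\Psi_sv=0\},\qquad\calS':=\{C\in\calS:CV\subset W'\},$$
where $\Psi_sv=0$ is an identity in $s$. Put $r:=\dim W/W'$ and $a:=r-\rho\geq0$. Then $(X,W',\calS')$ is a system, with parameters $w-r$ and $u+r$. If $\eps'$ is its excess, the \emph{cost} of the reduction is
\begin{equation}\label{cost}
\delta:=\eps-\eps'=\dim_\F(\calS/\calS')-q\bigl(ru-f(r)\bigr).
\end{equation}

To estimate the cost, we use leading coefficients. Given a linear space of polynomials in $s$, its \emph{leading space of order $\gamma$} consists of the coefficients of $s^\gamma$ in those of its elements that are divisible by $s^\gamma$. Let $J_\gamma\subset Q$ be the leading spaces of $\{\Psi_sv:v\in W\}$, and let $Y_\gamma\subset W^\star$ be those of $\{\varphi T_s|_W:\varphi\in X^\perp\}$. We have $TW\cap X=\{0\}$, since this holds at $t=0$. Therefore
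$$J_0=Q,\qquad Y_0=W^\star,\qquad\sum_{\gamma>0}\dim J_\gamma=a,\qquad\sum_{\gamma>0}\dim Y_\gamma=\sigma.$$
Moreover,
\begin{equation}\label{two}
\text{if the system is inner, then $Y_1\neq\{0\}$, and $Y_\gamma\neq\{0\}$ for some $\gamma>n$.}
\end{equation}
Indeed, $T_s\equiv T\sum_ks^k(B_1T)^k$ modulo $s^{n+1}$. By the choice of $B_1$, some linear form vanishes on $TW$ but not on $TB_1TW$, and another one vanishes on $T\sum_k(B_1T)^kW$ but not on $P(W)$.

Finally, we identify $Q$ with a general complement of $\Ker\Psi$ in $W$. Each $Y_\gamma$ then restricts to a subspace $\overline{Y}_\gamma\subset Q^\star$ of dimension $\min(\rho,\dim Y_\gamma)$.

\begin{lemme}[Key lemma]\label{key}
\begin{enumerate}[(a)]
\item If $\rho=1$, then $\delta\leq q(f(r)-\sigma)$. If in addition $r\geq2$, then $\delta\leq q(f(r)-\sigma^*)$.
\item If $\rho\geq3$, then $\delta\leq\Gamma(\calN)+qf(a)-h$, where
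$$h:=\sum_{\gamma>0}\dim_\F\calH_\gamma/(\calH_\gamma\cap\calN)\qquad\text{and}\qquad\calH_\gamma:=\sum_{\alpha+\beta=\gamma}J_\beta\otimes\overline{Y}_\alpha.$$
\end{enumerate}
\end{lemme}

\begin{proof}
Let $\calA$ be the space of all operators $V/X\to W/W'$. It has dimension $qr(w+u)$, it contains $\calS/\calS'$, and $\Phi_s$ is defined on it. Let $\calL_\gamma$ be the leading spaces of $\Phi_s(\calA)$, and set $c_\gamma:=\dim_\F\calL_\gamma/(\calL_\gamma\cap\calN\Psi)$. Filter $\calA$ by the order of vanishing of $\Phi_s(C)$ at $s=0$. By \eqref{leading}, the codimension of $\calS/\calS'$ in $\calA$ is at least $\sum_\gamma c_\gamma$. Hence
\begin{equation}\label{basic}
\delta\leq qrw+qf(r)-\sum_{\gamma\geq0}c_\gamma.
\end{equation}
Also $\calL_{\alpha+\beta}\supset J_\beta\otimes Y_\alpha$, because $\Phi_s(v\otimes\varphi)=(\Psi_sv)\otimes(\varphi T_s|_W)$.

Assume that $\rho=1$, so that $\calN=\{0\}$. Set $I:=\{\alpha:Y_\alpha\neq\{0\}\}$, $I':=\{\beta:J_\beta\neq\{0\}\}$ and $\beta_0:=\max I'$. We have $c_\beta=qw$ for each of the $r$ elements $\beta$ of $I'$, and $c_{\beta_0+\alpha}\geq q\dim Y_\alpha$ for $\alpha>0$. This gives the first inequality in (a), using $|I|+|I'|-1$ elements of $I+I'$.

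Now let the system be inner, with $r\geq2$. As $|I|\leq n$, \eqref{two} shows that $I$ is not an arithmetic progression. Classically, two finite sets of at least two integers satisfy $|I+I'|=|I|+|I'|-1$ only if both are arithmetic progressions. Hence $I+I'$ has a further element $\gamma$, for which $c_\gamma\geq q$. This completes the proof of (a).

Assume that $\rho\geq3$. Then $c_0=q\rho w-\dim_\F\calN$. For $\gamma>0$, restrict the elements of $\calL_\gamma+\calN\Psi$ to $Q$. The range of this restriction map contains $\calH_\gamma+\calN$, and its kernel contains every operator $W\to J_\gamma$ that vanishes on $Q$. Summing over $\gamma$, we get $\sum_{\gamma>0}c_\gamma\geq qa(w-\rho)+h$. Point (b) follows from \eqref{basic}, as $f(r)=f(\rho)+f(a)-a\rho$.
\end{proof}

\section{Proving the general inequality}\label{ineqsection}

Two statements will be proved together.

\begin{prop}\label{propB}
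Let $\calV$ be an irreducible nilpotent space with $n\geq3$. Then $\Gamma(\calV)\leq6q$. If $n=3$ or $\kappa(\calV)\leq3$, then $\Gamma(\calV)\leq4q+1$.
\end{prop}

\begin{prop}\label{propA}
Every system has the following properties.
\begin{enumerate}[(a)]
\item If $w>0$, the cost of its reduction satisfies $\delta\leq q(3-\sigma^*)$ when $\sigma^*\leq3$, and $\delta\leq-q/2$ when $\sigma^*\geq4$.
\item Its excess satisfies $\eps\leq q\max(0,3-u)$.
\end{enumerate}
\end{prop}

Proposition \ref{propA} is obvious for $w=0$. We fix $m\geq1$ and assume both propositions for all $n<m$ and all $w<m$. We prove Proposition \ref{propB} for $n=m$ in Sections \ref{n3} to \ref{bigkappa}, and then Proposition \ref{propA} for $w=m$.

\subsection{The case $n=3$}\label{n3}

By Lemma \ref{resolvent}, every non-zero element of $\calV$ has rank $2$. We may thus assume that $\calV\subset\Mat_3(\K)$ contains $M_0:=E_{1,2}+E_{2,3}$, where the $E_{i,j}$ are the matrix units.

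Give degree $j-i$ to the $(i,j)$ entry, and let $\calV'=\bigoplus_d\calV'_d$ be spanned by the components of lowest degree of the elements of $\calV$. It has the same dimension as $\calV$. It is also nilpotent. Indeed, if $M_i\in\calV$ has lowest degree $p_i$ and $\Delta:=\operatorname{diag}(1,s,s^2)$, then $\sum_is^{-p_i}\Delta^{-1}M_i\Delta$ is polynomial in $s$ and nilpotent for all non-zero $s\in\F$, hence also for $s=0$.

Clearly $\calV'_0=\{0\}$. We have $\calV'_{-2}=\{0\}$ because $M_0\in\calV'$, and $\calV'_2=\{0\}$ because $\calV$ has no element of rank $1$. With $G:=\Vect(e_1,e_3)$, an element $M$ of $\calV'$ is thus given by $Me_2=\xi\in G$ and $M|_G=e_2\otimes\eta$. Nilpotency forces $\eta(\xi)=0$.

The pair attached to $M_0$ is $(e_1,e_3^\star)$. As $\calV$ is not upper-triangular, $\calV'_{-1}$ provides a non-zero pair $(e_3\lambda,\mu e_1^\star)$. Adding the two pairs gives $\lambda+\mu=0$, so $\lambda\neq0$. Lemma \ref{pairs}(b) now yields $\dim_\F\calV\leq q+1$, that is, $\Gamma(\calV)\leq4q+1$.

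\subsection{The case $\kappa\leq3$}

Here $\kappa\in\{2,3\}$. Choose $W\neq\{0\}$ such that $P:=P(W)\neq V$ and $\dim P/W=\kappa$. For the transposed space we have $P(P^\perp)\subset W^\perp$, with equality by the definition of $\kappa$. The situation is therefore self-dual. Set
$$\calU:=\{C\in\calV:CP\subset W\}.$$

\begin{claim}\label{coupling}
One has $\dim_\F\calV/\calU\leq q(\kappa-1)+1$.
\end{claim}

\begin{proof}
For $B\in\calV$, let $W_B$ be the least $B$-invariant subspace containing $W$, and $P_B$ the greatest one contained in $P$. Then $W\subset W_B\subset P_B\subset P$. The integers $\dim W_B/W$ and $\dim P/P_B$ both take their greatest value at a general $B$, and their sum is at most $3$. Transposing exchanges them, so we may assume that $\dim W_B/W\leq1$ for all $B$.

The maps $W\to G:=P/W$ induced by $\calV$ now have rank at most $1$, and their ranges span $G$. Two operators of rank $1$ with distinct ranges and distinct kernels have a sum of rank $2$. As $\dim G\geq2$, the non-zero induced maps must all have the same kernel. Take $v\in W$ outside it, so that $W_B=W+Bv\K$ for all $B$. The classes $\xi_B\in G$ of the vectors $Bv$ span $G$.

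Let $C\in\calV$ satisfy $\xi_C=0$. For every $B\in\calV$ we have $W_{B+C}=W_B$, so $C$ stabilizes both $W$ and $W_B$. Being nilpotent, it maps $W_B$ into $W$. Hence $C\in\calU$, and $B\mapsto\xi_B$ has kernel $\calU$.

As $P$ is not invariant, some $\theta\in P^\perp$ satisfies $\theta\calV P\neq\{0\}$. Each $\theta B$ induces a linear form $\eta_B$ on $G$, and $\eta_B(\xi_B)=\theta(B^2v)=0$. Lemma \ref{pairs}(b) gives the claim.
\end{proof}

Let $\calS_1$ consist of the elements of $\calV$ with range in $W$. Let $\calS_2$ consist of all $C\in\End(V)$ that vanish on $P$ and for which $C-C'$ has range in $W$ for some $C'\in\calU$. For such a pair and for $B\in\calV$, the operators $R_BC$ and $R_BC'$ induce the same endomorphism of $V/P$. Hence $R_BC$ is nilpotent.

Thus $(\{0\},W,\calS_1)$ is a system over $\calV$, and the transposes of the elements of $\calS_2$ form a system over the transposed space, with $P^\perp$ in the role of $W$. Both are inner, with $\sigma=\kappa$ and $u\geq3$. By Proposition \ref{propA}, their excesses $\eps_1$ and $\eps_2$ are at most $0$, and at most $-q/2$ if $\kappa=3$. With $w_2:=\dim V/P$, we have
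$$\dim_\F\calU=\dim_\F\calS_1+\dim_\F\calS_2-qww_2=\eps_1+\eps_2+q\bigl(f(\kappa)-f(n)\bigr).$$
Since $f(\kappa)=3$, Claim \ref{coupling} gives
$$\Gamma(\calV)\leq3q+\eps_1+\eps_2+q(\kappa-1)+1\leq4q+1.$$

\subsection{The case $\kappa\geq4$}\label{bigkappa}

Let $x\in V$ maximize $\dim_\F\calV x$. Set $\calV_x:=\{C\in\calV:Cx=0\}$, and let $W$ be the sum of the ranges of the elements of $\calV_x$. Lemma \ref{flanders}, applied to $C\mapsto C(x+sv)$ for each $v\in V$, shows that
\begin{equation}\label{inclusion}
W\subset\calV x.
\end{equation}
Moreover $\calV x\cap x\K=\{0\}$ by nilpotency. The next claim depends on $\K$ being noncommutative.

\begin{claim}
The vector $x$ can be chosen so that $\dim W\leq n-2$.
\end{claim}

\begin{proof}
Otherwise $\calV x$ is a $\K$-hyperplane for every maximizing vector $x$. Fix one, and choose $C_1,\dots,C_{n-1}\in\calV$ such that the $C_ix$ form a basis of $\calV x$. Let $\varphi$ be the linear form with kernel $\calV x$ and $\varphi(x)=1$.

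Given $v\in V$, let $\varphi_s$ be the form that maps $x+sv$ to $1$ and each $C_i(x+sv)$ to $0$. It is rational in $s$, with an expansion $\varphi_s=\varphi+s\psi_v+\cdots$. All but finitely many vectors $x+sv$, with $s\in\F$, are maximizing. Hence $\varphi_s(C(x+sv))=0$ identically for all $C\in\calV$, and so $\varphi(Cv)=-\psi_v(Cx)$.

It follows that $\omega(Cx,v):=\varphi(Cv)$ defines a map $\calV x\times V\to\K$ that is right $\K$-linear in each variable. Then $\omega(y,v)\lambda\mu=\omega(y\lambda,v\mu)=\omega(y,v)\mu\lambda$ for all $\lambda,\mu\in\K$, whence $\omega=0$. Thus $\Ker\varphi$ is invariant, a contradiction.
\end{proof}

With this choice, $(x\K,W,\calV_x)$ is a system, with $u=n-1-w\geq1$. Let $\eps$ be its excess. From $\dim_\F\calV\leq q(n-1)+\dim_\F\calV_x$ and $f(n)-f(n-1)=3-n$, we obtain
\begin{equation}\label{master}
\Gamma(\calV)\leq\eps+q\bigl(2+f(u)\bigr).
\end{equation}
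By Proposition \ref{propA}, the right-hand side is at most $6q$, and it is at most $4q$ if $u\geq4$. Proposition \ref{propB} now holds for $n\leq m$.

\subsection{Operators supported on a few rows and columns}

Let $\calN\subset\End(Q)$ be an irreducible nilpotent space, with $3\leq\rho:=\dim Q\leq m$. Call it \emph{light} if $\Gamma(\calN)\leq4q+1$, and \emph{heavy} otherwise. By Proposition \ref{propB}, a heavy space satisfies $\Gamma(\calN)\leq6q$, $\rho\geq4$ and $\kappa(\calN)\geq4$. For subspaces $J\subset Q$ and $Y\subset Q^\star$, of dimensions $j$ and $k$, set
$$\calH(J,Y):=J\otimes Q^\star+Q\otimes Y,\qquad h(J,Y):=\dim_\F\calH(J,Y)/(\calH(J,Y)\cap\calN).$$
Note that $h(J,Y)$ does not decrease when $J$ or $Y$ grows.

\begin{claim}\label{hooks}
\begin{enumerate}[(a)]
\item The following table gives lower bounds for $h(J,Y)$.
$$\begin{array}{c|cccccc}
(j,k)\text{ or }(k,j)&(1,0)&(1,1)&(2,0)&(2,1)&(2,2)&(3,0)\\\hline
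\text{light}&3q&4q-1&5q&6q-1&7q-1&8q-1\\
\text{heavy}&4q&5q&6q&7q&8q&10q
\end{array}$$
\item If $j=k=1$ and $\calN\cap(J\otimes Y)\neq\{0\}$, then $h(J,Y)\geq6q$.
\item If $\rho\geq11$ and $j,k\leq3$, then $h(J,Y)\geq q\min(11,c(j+k))$, where $c=3$ if $\calN$ is light and $c=4$ if it is heavy.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\ell(J)$ be the least codimension in $J\otimes Q^\star$ of a space of operators $C$ such that $CR_B$ is nilpotent for all $B\in\calN$. Define $\ell(Y)$ likewise in $Q\otimes Y$. Lemma \ref{resolvent}(b) and Proposition \ref{propA}(b) give, respectively,
\begin{align}
\ell(J)&\geq q\min(\rho,\kappa(\calN)+1)&&\text{if }j=1,\label{l1}\\
\ell(J)&\geq q\bigl(j^2+f(j)-\max(0,3-\rho+j)\bigr)&&\text{if }j<\rho.\label{l2}
\end{align}
Here $j^2+f(j)=3,7,12$ for $j=1,2,3$. Moreover,
\begin{equation}\label{l3}
\ell(J)\geq8q\quad\text{if $j=2$, $\rho\geq6$ and $\calN$ is heavy.}
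\end{equation}
Indeed, a system $(\{0\},J,\calS)$ over $\calN$ then has $\sigma\geq4$ and a top block of size $1$. Its excess is at most $-q$ by Lemma \ref{key}(a) and Proposition \ref{propA}(b). By transposing, the same three bounds hold for $\ell(Y)$. We now distinguish two situations.

\emph{Assume that $Y$ vanishes on $P_\calN(J)$.} Let $C_1\in J\otimes Q^\star$ and $C_2\in Q\otimes Y$ have their sum in $\calN$, and let $R=R_B$ with $B\in\calN$. Then $C_2RC_1=0$, so
$$(1-sC_2R)(1-sC_1R)=1-s(C_1+C_2)R.$$
The right-hand side has a polynomial inverse, hence so do both factors. Thus $C_1R$ and $C_2R$ are nilpotent. Pulling $\calN$ back under the surjection $(C_1,C_2)\mapsto C_1+C_2$ onto $\calH(J,Y)$, we find
\begin{equation}\label{split}
h(J,Y)\geq\ell(J)+\ell(Y).
\end{equation}

\emph{Assume the contrary.} Choose $b\in J$, $y_0\in Y$ and $B\in\calN$ such that $y:=y_0R_B$ satisfies $y(b)=1$. Consider an element
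$$C=\xi\otimes y+b\otimes\eta,\qquad\xi\in\Ker y,$$
of the nilpotent space $(\calN\cap\calH(b\K,\K y_0))R_B$. It stabilizes $\Vect(b,\xi)$, so $C^2b=0$, which gives $\eta(b)=\eta(\xi)=0$. By Lemma \ref{pairs}(a) with $G=\Ker y$, this space has dimension at most $q(\rho-1)$. As $\calH(b\K,\K y_0)$ has dimension $q(2\rho-1)$, we get
\begin{equation}\label{nonsplit}
h(J,Y)\geq q\rho.
\end{equation}
If $\rho=4$ and $\calN$ is heavy, then $\calN$ has no element of rank $1$ by Lemma \ref{resolvent}(b). In that case Lemma \ref{pairs}(c) improves the bound in \eqref{nonsplit} to $5q$.

Points (b) and (c) follow from \eqref{l1}--\eqref{nonsplit} and Lemma \ref{resolvent}(b). So do the columns $(1,0)$, $(2,0)$, $(1,1)$ and $(3,0)$ of the table, the last two only for $\rho\geq4$. For the missing entries with $\rho=3$, use $\dim_\F\calN\leq q+1$ in
\begin{equation}\label{count}
h(J,Y)\geq q\bigl(\rho(j+k)-jk\bigr)-\dim_\F\calN.
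\end{equation}

Let $(j,k)=(2,1)$. If $\rho\geq5$, then $h(J,Y)\geq\ell(J)\geq7q$. If $\rho=4$, take a hyperplane of $Q$ containing $J$. By Proposition \ref{propA}(b), the elements of $\calN$ with range in it form a space of dimension at most $2q$. Hence $\dim_\F(\calN\cap\calH(J,Y))\leq3q$, and again $h(J,Y)\geq7q$. This also settles $(2,2)$ for light spaces. For heavy ones, the entry $(2,2)$ follows from \eqref{count} if $\rho\leq5$, and from \eqref{l3} otherwise.
\end{proof}

\subsection{Completing the induction}

Consider a system with $w=m$, and its reduction. If $\rho=1$, then Lemma \ref{key}(a) gives $\delta\leq q(3-\sigma^*)$, which implies point (a) of Proposition \ref{propA}.

Assume that $\rho\geq3$. Call $\dim J_\gamma+\dim\overline{Y}_\gamma$ the \emph{weight} of $\gamma>0$, and call $\gamma$ \emph{active} if its weight is positive. We have $\calH_\gamma\supset\calH(J_\gamma,\overline{Y}_\gamma)$. Claim \ref{hooks} yields the following lower bounds for $h$. In each entry, the light case comes first and the heavy case second.
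$$\begin{array}{l|c|c|c}
&a=0&a=1&a\geq2\\\hline
\sigma=1&3q,\ 4q&5q-1,\ 6q&6q-1,\ 7q\\
\sigma=2,\text{ one active }\gamma&5q,\ 6q&6q-1,\ 7q&7q-1,\ 8q\\
\sigma=2,\text{ several active }\gamma&6q,\ 8q&7q-1,\ 9q&8q-2,\ 10q\\
\sigma\geq3&8q-1,\ 10q&8q-1,\ 10q&8q-1,\ 10q
\end{array}$$
Let us justify them. The last row uses only the spaces $\overline{Y}_\gamma$, whose dimensions add up to at least $3$. An exponent of weight $1$, $2$ or at least $3$ contributes at least $3q$, $4q-1$ or $6q-1$ in the light case, and $4q$, $5q$ or $7q$ in the heavy case. This gives the third row, and also the first one if several exponents are active. If a single $\gamma$ is active, the entries are read directly from Claim \ref{hooks}(a), except when $\sigma=a=1$. In that case, either Claim \ref{hooks}(b) applies, or $\calH_{2\gamma}=J_\gamma\otimes\overline{Y}_\gamma$ contributes a further $q$.

In the three columns, $\Gamma(\calN)+qf(a)$ is at most $4q+1$, $6q+1$, $7q+1$ in the light case, and $6q$, $8q$, $9q$ in the heavy case. As $q\geq4$, Lemma \ref{key}(b) shows that $\delta$ is at most $2q$, $q$, $0$ and $-q/2$ in the four rows, respectively. By \eqref{two}, an inner system falls in one of the last two rows. This proves point (a).

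For point (b), write $\eps=\delta+\eps'$. By (a) and \eqref{sigmastar}, $\delta\leq q\max(0,3-u)$. By induction, $\eps'\leq0$ if $u+r\geq3$. There remains the case $u=r=1$, in which Lemma \ref{key}(a) gives $\delta\leq q$ and induction gives $\eps'\leq q$.

Propositions \ref{propB} and \ref{propA} are now established in all dimensions, and so is Claim \ref{hooks}. In particular we have point (a) of Theorem \ref{main}, and point (b) for $n=3$.

\section{Solving the case $n\geq90$}\label{largesection}

\subsection{Setting up a chain of reductions}

Suppose that $\calV$ is an irreducible nilpotent space with $n\geq90$ and $\Gamma(\calV)>4q+1$. Then $\kappa\geq4$. By \eqref{master}, the system $(x\K,W,\calV_x)$ of Section \ref{bigkappa} has $u\leq3$, so $\dim W\geq86$.

Reduce it repeatedly until the zero space is reached. This gives, over successive extensions of scalars, a chain
$$W=W_1\supsetneq W_2\supsetneq\cdots\supsetneq W_{p+1}=\{0\}.$$
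We give the index $i$ to the parameters of the $i$-th system and of its reduction. Note that $\sigma_1=u$. We cannot have $u=r_1=1$: by Lemma \ref{key}(a) and \eqref{cost}, every element of $\calV_x$ would then have its range in $W_2$, against the definition of $W$. Hence $u_i\geq3$, $\sigma_i\geq3$ and $\delta_i\leq0$ for $i\geq2$. Also $\delta_1+q(2+f(u))\leq6q$. Inequality \eqref{master} therefore yields
\begin{equation}\label{constraints}
\delta_1+q\bigl(2+f(u)\bigr)>4q+1\qquad\text{and}\qquad\delta_2+\cdots+\delta_p>1-2q.
\end{equation}
In particular, $\delta_i>1-2q$ for every $i$.

Consider any reduction with $\rho\geq11$, and set $\nu:=\min(\sigma,3)+\min(a,3)$. Lemma \ref{key}(b) and Claim \ref{hooks}(c) give
\begin{equation}\label{bigblock}
\delta\leq\begin{cases}
4q+1+qf(a)-q\min(11,3\nu)&\text{if $\calN$ is light,}\\
6q+qf(a)-q\min(11,4\nu)&\text{if $\calN$ is heavy.}
\end{cases}
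\end{equation}

\subsection{The top blocks are small}

\begin{claim}\label{smallblocks}
One has $\rho_i\leq10$ for every $i$.
\end{claim}

\begin{proof}
If $\rho_i\geq11$ with $i\geq2$, then $\nu_i\geq3$ and \eqref{bigblock} gives $\delta_i\leq1-2q$, which is excluded.

Suppose that $\rho_1\geq11$, and use the notation of Section \ref{keysection} for the first reduction. We have $f(u)+f(a)\leq\min(6,2\nu)$, so \eqref{bigblock} contradicts \eqref{constraints} if $\nu\geq2$. Hence $u=1$ and $a=0$.

As $a=0$, the kernel of $\Psi_s$ is the constant subspace $W'$. It is invariant under $\calS T_s$, so $\calS$ maps $P(W')$ into $W'$. If $W'\neq\{0\}$, then $\dim P(W')\geq\dim W'+4$, whereas $TW$ has codimension $2$ in $V$. Some $v\in W\smallsetminus W'$ would then satisfy $Tv\in P(W')$, and $\calN$ would annihilate $\Psi v\neq0$. Thus $W'=\{0\}$. In other words, $\calN=\calV_xT|_W$ is irreducible on $W$, which has dimension $n-2$.

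For a subspace $H$, write $\calV^H$ for the space of elements of $\calV$ with range in $H$. As $\calV^W\supset\calV_x$, the reduction of the system $(\{0\},W,\calV^W)$ also has $\rho=n-2$ and $a=0$, this time with $u=\sigma=2$. By \eqref{bigblock}, that system has excess at most $1-2q$. This means that $\dim_\F\calV^W+qf(n)\leq q+1$, and so
\begin{equation}\label{threeq}
\dim_\F\calV/\calV^W>3q.
\end{equation}

We now replace $\calV$ with $\calV T$ and $x$ with $T^{-1}x$. This preserves irreducibility, $\Gamma(\calV)$ and \eqref{threeq}, and now $\calN=\calV_x|_W$. Let $\theta$ be a linear form with kernel $H:=W\oplus x\K$, and set
$$Z:=\{v\in V:v\otimes\theta\in\calV\}\subset W,\qquad\calM:=\calV^H|_H.$$
We have $\dim_\F\calV_x=\dim_\F\calN+\dim_\F Z$ and $\dim_\F\calV^H=\dim_\F\calM+\dim_\F Z$. Therefore
\begin{align}
\Gamma(\calV)&\leq\Gamma(\calN)+\dim_\F Z-q(n-6),\label{GN}\\
\dim_\F\calV&=\dim_\F\calM+\dim_\F Z+\dim_\F\theta\calV.\label{GM}
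\end{align}
By \eqref{GN}, $Z\neq\{0\}$. Let $Z'$ be its $\K$-span.

For $v\in Z$, $B\in\calV$, $C\in\calV^H$ and $k\geq0$, Lemma \ref{resolvent}(b) gives $\theta(C+sB)^{k+1}v=0$. The coefficient of $s$ is $\theta BC^kv$. Hence $\theta\calV$ vanishes on $P_\calM(Z')$, and in particular on $P_\calN(Z')$. Also $\theta\calV\neq\{0\}$ by irreducibility, and restriction to $H$ is injective on $\theta\calV$ by nilpotency. Recall finally from Proposition \ref{propB} that $\Gamma\leq q(\kappa+2)+1$ for every irreducible nilpotent space of size at least $3$.

If the restrictions to $W$ of the forms of $\theta\calV$ spanned at least a plane, we would have $\dim Z'\leq n-4-\kappa(\calN)$, and \eqref{GN} would give $\Gamma(\calV)\leq4q+1$. They thus span at most a line, and so
$$\dim_\F\calV/\calV^H=\dim_\F\theta\calV\leq2q.$$
If $\calM$ were irreducible, we would have $\dim_\F Z+\dim_\F\theta\calV\leq q(n-1-\kappa(\calM))$. Then \eqref{GM} would give $\Gamma(\calV)\leq\Gamma(\calM)+q(2-\kappa(\calM))\leq4q+1$.

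So $\calM$ has an invariant subspace $L$ with $\{0\}\neq L\subsetneq H$. As $\calN$ is irreducible, either $L=W$ or $L\cap W=\{0\}$. In the first case $\calV^H$ maps $H$ into $W$, so $\dim_\F\calV^H/\calV^W\leq q$. In the second case $\calV_xL\subset L\cap W=\{0\}$, so $L=x\K$ and $\calV^H=\calV_x\subset\calV^W$. Both conclusions contradict \eqref{threeq}.
\end{proof}

\subsection{The last four reductions}

If $\rho_i=1$, then $\delta_i\leq q(f(r_i)-1)$, whence $r_i\leq5$. If $\rho_i\geq3$, then $h\geq3q$ in Lemma \ref{key}(b), so $\delta_i\leq3q+qf(a_i)$, whence $a_i\leq6$. With Claim \ref{smallblocks}, we get $r_i\leq16$ for every $i$. Thus $p\geq6$, and $\dim W_i\leq64$ for $p-3\leq i\leq p$.

\begin{claim}
One has $\sigma_i\geq4$ for $p-3\leq i\leq p$.
\end{claim}

\begin{proof}
Otherwise, since $\kappa\geq4$, the space $P:=P(W_i)$ has dimension $\dim W_i+4$ and contains $x$. Write
$$P=W_i+\sum_{j=1}^4R_{B_j}v_j\K\qquad\text{with }B_j\in\calV,\ v_j\in W_i.$$
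For $C\in\calV$, the coefficient of $s$ in $R_{B_j+sC}v_j$ is $R_{B_j}CR_{B_j}v_j$, and it lies in $P$. Hence $CR_{B_j}v_j\in(1-B_j)P$. It follows that $\calV P\subset P+\sum_jB_jP$. As $B_jW_i\subset P$, the latter space has dimension at most $\dim W_i+4+16\leq84$. But it contains $\calV x$, hence $W$ by \eqref{inclusion}, and $\dim W\geq86$.
\end{proof}

By Proposition \ref{propA}(a), each of the last four costs is at most $-q/2$. Then $\delta_2+\cdots+\delta_p\leq-2q$, contradicting \eqref{constraints}. This ends the proof of Theorem \ref{main}.

\section{Deriving the triangularization threshold}\label{conclusion}

We return to an arbitrary $\K_0$ and prove Corollary \ref{threshold}. Let $\calV\subset\Mat_n(\K)$ be a nilpotent space. A maximal chain of invariant subspaces shows that, up to similarity, $\calV\subset\calU_1\vee\cdots\vee\calU_k$, where each $\calU_i\subset\Mat_{n_i}(\K)$ is nilpotent and irreducible. Thus
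$$\dim_{\K_0}\calV\leq q\binom n2-\sum_{i=1}^k\Bigl(q\binom{n_i}2-\dim_{\K_0}\calU_i\Bigr),$$
with equality exactly when the inclusion is an equality.

By Lemma \ref{resolvent}, no $n_i$ equals $2$. The $i$-th summand vanishes if $n_i=1$. By Theorem \ref{main}, it is at least $2q-z$ if $n_i=3$, and at least $q(2n_i-6)\geq2q$ if $n_i\geq4$.

If $\calV$ is not triangularizable, some $n_i$ exceeds $1$, and so $\dim_{\K_0}\calV\leq q\binom n2-2q+z$. Equality holds if and only if $\calV=\calU_1\vee\cdots\vee\calU_k$, one block has size $3$ and dimension $q+z$, and all the others have size $1$. Such spaces exist by Section \ref{example}. They are nilpotent, and their irreducible block of size $3$ prevents them from being triangularizable. Corollary \ref{threshold} follows.

\begin{thebibliography}{99}
\bibitem{BSZ} C. Bachoc, O. Serra, G. Z\'emor, An analogue of Vosper's theorem for extension fields, arXiv:1501.00602.
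\bibitem{DKK} J. Draisma, H. Kraft, J. Kuttler, Nilpotent subspaces of maximal dimension in semisimple Lie algebras, Compos. Math. \textbf{142} (2006), 464--476.
\bibitem{Fla} H. Flanders, On spaces of linear transformations with bounded rank, J. London Math. Soc. \textbf{37} (1962), 10--16.
\bibitem{Ger} M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices I, Amer. J. Math. \textbf{80} (1958), 614--622.
\bibitem{Ham} Y.O. Hamidoune, An isoperimetric method in additive theory, J. Algebra \textbf{179} (1996), 622--630.
\bibitem{MMS} G.W. MacDonald, J.A. MacDougall, L.G. Sweet, On the dimension of linear spaces of nilpotent matrices, Linear Algebra Appl. \textbf{436} (2012), 2210--2230.
\bibitem{MOR} B. Mathes, M. Omladi\v{c}, H. Radjavi, Linear spaces of nilpotent matrices, Linear Algebra Appl. \textbf{149} (1991), 215--225.
\bibitem{dSPskew} C. de Seguins Pazzis, On Gerstenhaber's theorem for spaces of nilpotent matrices over a skew field, arXiv:1210.4951.
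\bibitem{dSPprim} C. de Seguins Pazzis, From primitive spaces of bounded rank matrices to a generalized Gerstenhaber theorem, arXiv:1211.5118.
\bibitem{dSPstruct} C. de Seguins Pazzis, The structured Gerstenhaber problem (II), arXiv:1806.11355.
\bibitem{dSPunits} C. de Seguins Pazzis, Affine subspaces of units in simple algebras, arXiv:2508.06934.
\bibitem{Ser} V.N. Serezhkin, Linear transformations preserving nilpotency (in Russian), Izv. Akad. Nauk BSSR, Ser. Fiz.-Mat. Nauk (1985), 46--50.
\end{thebibliography}

\end{document}
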